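\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\End}{{\rm End}}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Minimal generating sets]{On minimal generating sets of finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and let $m(G)$ be the largest size of a generating set that is minimal under inclusion. For a simple group of Lie type of rank $r$ over $\mathbb{F}_{p^f}$, a theorem of Harper places $m(G)$ between $r+\omega(f)$ and $10^5(r+\omega(f))^{10}$, where $\omega(f)$ counts the prime divisors of $f$. We close this gap by proving that $m(G) \leqs \omega(f)+Cr$ for an absolute constant $C$. The main ingredient is a counterpart, independent of the field, of the order bounds of Liebeck and of Burness and Wang for irreducible subgroups of classical groups. We deduce that every finite group satisfies $m(G) \leqs C\sum_p d(G_p)$, where $d(G_p)$ is the minimal number of generators of a Sylow $p$-subgroup. We also obtain a quadratic bound in $r$ on the length of an irredundant base in any primitive action of a simple group of Lie type. All three bounds are sharp up to the constant.
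\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group. A generating set for $G$ is \emph{minimal} if none of its proper subsets generates $G$, and we write $m(G)$ for the largest size of such a set. Equivalently, $m(G)$ is the least integer $m$ such that every generating set contains a generating subset of size at most $m$.

For a $p$-group, $m(G)$ equals the minimal number of generators $d(G)$. In general the two invariants are very different, and $m(G)$ is much harder to estimate. It appears, for instance, in the analysis of the product replacement algorithm by Diaconis and Saloff-Coste \cite{DSC}. The fundamental result in the area is Whiston's theorem \cite{Wh} that $m(S_n)=n-1$ and $m(A_n)=n-2$.

It is natural to ask for an analogue of Whiston's theorem for groups of Lie type. Let $G$ be a simple group of Lie type over $\mathbb{F}_q$, where $q=p^f$ with $p$ prime. Let $r$ be the rank of the ambient algebraic group and let $\omega(f)$ be the number of distinct prime divisors of $f$. Whiston and Saxl \cite{WS} proved that $m({\rm L}_2(q)) \leqs \max\{6,\omega(f)+2\}$. The first bound for arbitrary rank, and the best that we know of, is due to Harper \cite{Har}, who showed that
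\begin{equation}\label{e:harper}
r+\omega(f) \leqs m(G) \leqs 10^5(r+\omega(f))^{10}.
\end{equation}
This leaves the order of magnitude of $m(G)$ open. Our main result determines it.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that every finite simple group $G$ of Lie type of rank $r$ over $\mathbb{F}_{p^f}$ satisfies
\[
m(G) \leqs \omega(f)+Cr.
\]
\end{theorem}

\begin{remk}\label{r:main}
We make some observations on this result.
\begin{itemize}
\item[(a)] By \eqref{e:harper}, the dependence on $r$ and the coefficient of $\omega(f)$ are both optimal.
\item[(b)] It follows that $m(G) \leqs 2\omega(f)+O(r)$ if $G$ is almost simple of Lie type (see Section \ref{s:app}).
\item[(c)] It is essential that the sets generate $G$. An elementary abelian $p$-subgroup of ${\rm L}_n(q)$ can have a minimal generating set of size $f\lfloor n^2/4\rfloor$.
\item[(d)] The proof uses the classification of finite simple groups. We do not compute $C$.
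\end{itemize}
\end{remk}

The main case is that of a classical group with a natural module of large dimension $n$. Here the obstacle is Aschbacher's collection $\mathcal{S}$ of irreducible almost simple subgroups \cite{Asch}, whose members are not known. Extending work of Liebeck \cite{L85}, Burness and Wang \cite{BW} show that a maximal subgroup $H \in \mathcal{S}$ satisfies $|H|<q^n$ unless it lies on an explicit list. They do this by comparing the order of $H$ with the representation degrees in \cite{LaSe,Lub}, and the resulting bound allows one to dispose of these subgroups without identifying them.

We adopt the same strategy. However, the bound $|H|<q^n$ only shows that a chain of subgroups of $H$ has length at most $n\log q$, and we must remove the factor $\log q$. We therefore run the comparison with a different measure of size, built from the dimension and degree of an algebraic overgroup. The outcome is Theorem \ref{t:prim}: unless a primitive linear group has a large classical tensor factor, the relevant chains in it have length $O(n)$. The idea of bounding chains of stabilisers by B\'ezout's theorem is due to Gill and Liebeck \cite{GL}, and their results underlie \eqref{e:harper}. We use a single quantity that decreases along the whole chain, rather than a fresh estimate in each dimension.

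In Section \ref{s:large} we take a generating set and select $O(n)$ of its elements so that the subgroup they generate is first irreducible, then primitive, and finally contains a classical group over a subfield. Such a subgroup has at most $\omega(f)+4$ maximal overgroups. Groups of bounded rank are treated in Section \ref{s:bounded} by means of a theorem of Larsen and Pink \cite{LP}, which Avni and Garion \cite{AG} used in a similar way to study product replacement graphs.

\medskip

Our first application concerns arbitrary finite groups. Put $\delta(G)=\sum_p d(G_p)$, where $G_p$ is a Sylow $p$-subgroup of $G$. Dennis conjectured that $m(G) \leqs \delta(G)$. Lucchini, Moscatiello and Spiga \cite{LMS} showed that this holds for soluble groups and fails for large symmetric groups, and they proposed a polynomial bound instead. Harper \cite{Har} proved such a bound, with exponent $10$. We show that the original conjecture is correct up to a constant factor.

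\begin{theorem}\label{t:sylow}
There is an absolute constant $C$ such that $m(G) \leqs C\delta(G)$ for every finite group $G$.
\end{theorem}

Since $m(G)=\delta(G)$ for nilpotent groups, only the constant can be improved.

For the second application, let $G$ act faithfully on $\Omega$ and let $I(G,\Omega)$ be the maximal length of an \emph{irredundant base}. This is a sequence of points whose successive pointwise stabilisers decrease strictly to the identity. For primitive actions of simple groups of Lie type, Gill and Liebeck \cite{GL} proved that $I(G,\Omega) \leqs 174r^8$, and they noted that the exponent cannot be less than $2$.

\begin{theorem}\label{t:base}
There is an absolute constant $C$ such that $I(G,\Omega) \leqs Cr^2$ for every primitive action of a finite simple group $G$ of Lie type of rank $r$.
\end{theorem}

\noindent \textbf{Notation.} Logarithms are to base $2$. Implied constants, and the threshold in the phrase ``$n$ is large'', are absolute. We write $l(H)$ for the maximal length of a chain of subgroups in a finite group $H$. Thus $l(H) \leqs \log|H|$, and $l(H) \leqs l(N)+l(H/N)$ if $N$ is normal. By \cite{CST} we have $l(S_t) \leqs 3t/2$.

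\section{Classical groups and chains of normalisers}\label{s:prel}

Let $k$ be the algebraic closure of $\mathbb{F}_p$, let $V$ be a $k$-space of dimension $n$ and let $\GL(V)$ act on $E=\End(V)$ by conjugation. For $H \leqs \GL(V)$, we write $\bar{H}$ for the image of $H$ in $\PGL(V)$. A subspace of $E$ is \emph{non-scalar} if it contains a non-scalar element.

A \emph{natural classical subgroup} of $\GL(V)$ is a group ${\rm SL}_n(q)$, ${\rm SU}_n(q)$, ${\rm Sp}_n(q)$ or $\Omega_n^{\epsilon}(q)$, for some power $q$ of $p$, acting on $V=V_F \otimes_F k$ with $V_F$ its natural module. Here $F=\mathbb{F}_{q^2}$ in the unitary case and $F=\mathbb{F}_q$ otherwise. As usual, $p$ is odd for orthogonal groups of odd dimension. For large $n$ these groups are perfect and irreducible, and their traces generate $F$.

\begin{lem}\label{l:nat}
Let $L$ be a natural classical subgroup of $\GL(V)$, where $n$ is large.
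\begin{itemize}
\item[{\rm (i)}] We have $l(\bar{L}) \geqs n^2/5$.
\item[{\rm (ii)}] If $b \leqs n/100$, then $\bar{L}$ is not a section of a finite subgroup of $\PGL_b(k)$.
\item[{\rm (iii)}] Every non-scalar subspace $U$ of $E$ normalised by $L$ has dimension at least $n^2/10$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from the order of a Sylow $p$-subgroup. Set $m=\lfloor n/2\rfloor-1$.

For (ii), choose $s \in \{3,5\}\setminus\{p\}$. Since $\bar{L}$ contains $A_m$, it has an elementary abelian $s$-subgroup of rank $\lfloor m/s\rfloor>2b$. On the other hand, a finite $s$-subgroup of $\GL_b(k)$ is monomial, so its elementary abelian sections have rank at most $2b$.

For (iii), let $u \in U$ be non-scalar. We claim that $V_F$ has a basis beginning with $e_1,\ldots,e_m,f_1,\ldots,f_m$, consisting of hyperbolic pairs if $L$ preserves a form, such that some $ue_{\beta}$ has a nonzero $f_{\alpha}$-coordinate. This is clear for linear groups. Otherwise, it suffices to find orthogonal singular vectors $e,e' \in V_F$ with $(ue,e') \ne 0$. The singular vectors in $e^{\perp}$ span $e^{\perp}$. So if there were no such pair, every singular vector would be an eigenvector for $u$, and $u$ would be scalar.

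Identify an $m \times m$ matrix $y$ with the map that sends $f_j$ to $\sum_i y_{ij}e_i$ and kills the other basis vectors. There is a sign $\epsilon$ such that $1+y \in L$ whenever $y$ has entries in $\mathbb{F}_p$, zero diagonal and $y^T=\epsilon y$. For such $y$, the space $U$ contains $(1+y)u(1-y)-u=yu-uy-yuy$. By polarising, we get $yuy'+y'uy \in U$ for any two such matrices.

Write $u_{\alpha\beta}$ for the $f_{\alpha}$-coordinate of $ue_{\beta}$, and take $y=E_{i\alpha}+\epsilon E_{\alpha i}$ and $y'=E_{\beta j}+\epsilon E_{j\beta}$, where $i<j$ lie outside $\{\alpha,\beta\}$. Away from the rows and columns indexed by $\alpha$ and $\beta$, the block of $yuy'+y'uy$ from the $f$'s to the $e$'s is $u_{\alpha\beta}E_{ij}+u_{\beta\alpha}E_{ji}$. These matrices are linearly independent, so $\dim U \geqs \binom{m-2}{2} \geqs n^2/10$.
\end{proof}

\begin{lem}\label{l:alg}
Let $B<B'$ be unital subalgebras of $E$ normalised by an irreducible subgroup $H$ of $\GL(V)$. Then $\dim B \cdot \dim C_E(B)=n^2$ and $\dim B' \geqs 2\dim B$.
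\end{lem}

\begin{proof}
The space $J(B)V$ is proper and $H$-invariant, so $B$ is semisimple, and $H$ permutes its simple factors transitively. Thus $B \cong M_a(k)^t$ and $C_E(B) \cong M_b(k)^t$ with $n=tab$, which gives the first claim. Similarly $B' \cong M_{a'}(k)^{t'}$. Consider the $t \times t'$ matrix of multiplicities of simple $B$-modules in simple $B'$-modules. Its column sums equal $u=a'/a$, and by transitivity its row sums have a common value $v$. Then $t'u=tv$, so $\dim B'=uv\dim B$ is a multiple of $\dim B$.
\end{proof}

For a closed set $Z \subseteq k^N$ with irreducible components $Z_i$, and an integer $e \geqs 1$, put
\[
\deg Z=\sum_i \deg Z_i, \qquad \psi_e(Z)=\sum_i e^{\dim Z_i}\deg Z_i.
\]
The next lemma is a standard form of B\'ezout's theorem (see \cite[Section 12.3]{Ful}).

\begin{lem}\label{l:bez}
\mbox{ }
\begin{itemize}
\item[{\rm (i)}] If $Z'$ is cut out in $Z$ by equations of degree at most $e$, then $\psi_e(Z') \leqs \psi_e(Z)$.
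\item[{\rm (ii)}] If $\theta$ is a polynomial map of degree at most $e$ and the closure $Y$ of $\theta(Z)$ is equidimensional, then $\deg Y \leqs \psi_e(Z)$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), impose one equation at a time. Each component is either unchanged, or is replaced by components of dimension one less whose total degree is larger by a factor of at most $e$. For (ii), a general affine subspace of codimension $\dim Y$ meets $Y$ in $\deg Y$ points, all in $\theta(Z)$. Its preimage in $Z$ has at least $\deg Y$ components, so the claim follows from (i).
\end{proof}

\begin{defn}\label{d:size}
Let $M$ be a subgroup of $\GL(V)$.
\begin{itemize}
\item[(i)] Let $\kappa(M)$ be the largest $j$ for which there are subspaces $U_1,\ldots,U_j$ of $E$ with
\[
M>N_M(U_1)>N_M(U_1,U_2)>\cdots>N_M(U_1,\ldots,U_j),
\]
where $N_M(U_1,\ldots,U_i)$ is the intersection of the normalisers of $U_1,\ldots,U_i$ in $M$.
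\item[(ii)] If $M$ is closed, embed it in $E \times E$ by $g \mapsto (g,g^{-1})$ and set $w(M)=\log\deg M+\dim M$.
\end{itemize}
\end{defn}

Suppose $M$ is the closure of $\theta(Z)$, where $Z \subseteq k^N$ is defined by equations of degree at most $e$ and $\theta$ is a polynomial map to $E \times E$ of degree at most $e$. Then Lemma \ref{l:bez} gives
\begin{equation}\label{e:param}
w(M) \leqs N\log(2e).
\end{equation}
In particular, the unit group of a subalgebra $A$ of $E$ satisfies $w(A^{\times}) \leqs 4\dim A$. Degrees multiply under products, so Lemma \ref{l:bez}(ii) also gives
\begin{equation}\label{e:tensor}
w(M_1 \otimes M_2) \leqs 2w(M_1)+2w(M_2)
\end{equation}
for closed subgroups $M_i \leqs \GL(V_i)$.

\begin{lem}\label{l:kappa}
Let $M_0 \leqs M \leqs \GL(V)$.
\begin{itemize}
\item[{\rm (i)}] We have $\kappa(M_0) \leqs \kappa(M)$.
\item[{\rm (ii)}] If $M_0$ is normal of finite index, then $\kappa(M) \leqs \kappa(M_0)+l(M/M_0)$.
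\item[{\rm (iii)}] If $M$ is closed, then $\kappa(M) \leqs 2w(M)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is clear. For (ii), at each step of a chain in $M$, either the intersection with $M_0$ or the image in $M/M_0$ decreases.

For (iii), let $K'=N_K(U)<K$ be consecutive terms of a chain. Translations act linearly on $E \times E$, so all components of $K$ have the same degree. We claim that
\[
\log\deg K+2\dim K=\log\psi_2(K)+\dim K
\]
decreases by at least $1$ on passing to $K'$. If $\dim K'=\dim K$, this holds because $K'$ has at most half as many components as $K$. Otherwise it follows from Lemma \ref{l:bez}(i), since the condition $gUg^{-1} \subseteq U$ is quadratic on $E \times E$. The displayed quantity is nonnegative, and it is at most $2w(M)$ when $K=M$.
\end{proof}

\section{Primitive linear groups}\label{s:prim}

We retain the notation of Section \ref{s:prel}. Recall that an irreducible subgroup of $\GL(V)$ is \emph{primitive} if it does not permute the summands of a nontrivial direct sum decomposition of $V$. This section is devoted to the following result.

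\begin{thm}\label{t:prim}
Let $H$ be a finite primitive subgroup of $\GL(V)$, where $n$ is large. Then one of the following holds:
\begin{itemize}
\item[{\rm (I)}] $l(\bar{H})=O(n)$.
\item[{\rm (II)}] $\kappa(H)=O(n)$ and $H$ normalises a non-scalar subspace of $E$ of dimension less than $n^2/10$.
\item[{\rm (III)}] $H$ preserves a decomposition $V=V_1 \otimes V'$ with $b=\dim V'<\sqrt{n}/10$, and $H$ has a normal subgroup $L \otimes 1$, where $L$ is a natural classical subgroup of $\GL(V_1)$.
\end{itemize}
\end{thm}

Choose a decomposition $V=V_1 \otimes \cdots \otimes V_s$ such that $H \leqs \GL(V_1) \otimes \cdots \otimes \GL(V_s)$, each factor has dimension at least $2$, and $s \geqs 1$ is maximal. Let $V_1$ be a factor of largest dimension $a$.

\begin{prop}\label{p:bal}
Theorem \ref{t:prim} is true when $a \leqs 10\sqrt{n}$.
\end{prop}

\begin{proof}
Group together an initial run of factors, as long as possible subject to having dimension at most $10\sqrt{n}$, and then form a second run in the same way. The factors that remain have total dimension less than $\sqrt{n}$. So $H$ lies in a tensor product of at most three general linear groups of degree $O(\sqrt{n})$, and $\kappa(H)=O(n)$ by \eqref{e:tensor} and Lemma \ref{l:kappa}. As $H$ normalises $\End(V_1) \otimes 1$, case (II) holds.
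\end{proof}

From now on, assume $a>10\sqrt{n}$. Write $V=V_1 \otimes V'$ and $b=\dim V'<\sqrt{n}/10$, and let $H_1$ be the image of $H$ in $\PGL(V_1)$. This group is primitive and tensor indecomposable, so by Clifford theory a minimal normal subgroup of $H_1$ is irreducible. As in the proof of Aschbacher's theorem \cite{Asch}, this leaves three possibilities:
\begin{itemize}
\item[(a)] $H_1$ has a self-centralising elementary abelian normal subgroup of order $a^2$.
\item[(b)] $a=c^t$ with $t \geqs 2$, and $H_1 \leqs \PGL_c(k) \wr S_t$ permutes the factors of a tensor decomposition of $V_1$.
\item[(c)] $H_1$ is almost simple, with irreducible socle $T$.
\end{itemize}
We will use the following consequence of \eqref{e:tensor} and Lemma \ref{l:kappa}.
\begin{itemize}
\item[$(*)$] Suppose a normal subgroup $N$ of $H_1$ lies in $\bar{M}_1$ for a closed subgroup $M_1 \leqs \GL(V_1)$. If $w(M_1)=O(n)$ and $l(H_1/N)=O(n)$, then $\kappa(H)=O(n)$.
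\end{itemize}
Indeed, the preimage of $N$ in $H$ is contained in $M_1 \otimes \GL(V')$.

\begin{prop}\label{p:notlie}
Theorem \ref{t:prim} is true unless {\rm (c)} holds with $T$ of Lie type in characteristic $p$.
\end{prop}

\begin{proof}
In case (b), let $M_1$ be the tensor product of $t$ copies of $\GL_c(k)$. By \eqref{e:param}, we have $w(M_1) \leqs 2tc^2\log(2t)=O(a)$, so $(*)$ applies. The sum of the endomorphism algebras of the $t$ factors is normalised by $H$ and has dimension $O(a)$. Hence (II) holds.

In the other cases we claim that $l(H_1)=O(a)$. In (a) we have $|H_1| \leqs a^{O(\log a)}$. Now assume (c). If $T$ is of Lie type of rank $r$ over $\mathbb{F}_u$, in characteristic different from $p$, then $a \geqs u^{\gamma r}$ for an absolute constant $\gamma>0$, by \cite{LaSe} (see \cite[Table 5.3.A]{KL}). Since $|{\rm Aut}(T)| \leqs u^{O(r^2)}$, we again get $|H_1| \leqs a^{O(\log a)}$. If $T=A_d$ with $d \geqs 9$, then $d \leqs a+2$ by \cite[Proposition 5.3.7]{KL} and $l(H_1) \leqs 3d/2$. The remaining groups have bounded order, and the claim follows.

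So (I) holds if $b=1$. If $b>1$, then $(*)$ applies with $N=1$ and $H$ normalises $1 \otimes \End(V')$, so (II) holds.
\end{proof}

\begin{prop}\label{p:lie}
Theorem \ref{t:prim} is true when {\rm (c)} holds with $T$ of Lie type in characteristic $p$.
\end{prop}

\begin{proof}
Let $X$ be the simply connected algebraic group corresponding to $T$, and let $r$ be its rank. We take type $C_r$ rather than $B_r$ when $p=2$. By Steinberg's theorems (see \cite[Section 5.4]{KL}), $V_1$ is a tensor product of distinct Frobenius twists of nontrivial restricted modules $L(\lambda_1),\ldots,L(\lambda_t)$, where $t \leqs \log n$.

The exponents of these twists form a $t$-element set of residues, which is determined by $V_1$. Diagonal automorphisms fix this set and field automorphisms shift it cyclically. So only $O(t)$ field automorphisms fix the isomorphism type of $V_1$. There are $O(r)$ diagonal and graph automorphisms modulo $T$, whence
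\begin{equation}\label{e:index}
|H_1:T|=O(rt).
\end{equation}

\medskip

\noindent \emph{Case 1. $r \leqs n^{2/5}$}

\medskip

Let $M_1$ be the image of $X^t$ acting on $L(\lambda_1) \otimes \cdots \otimes L(\lambda_t)$, so that $T \leqs \bar{M}_1$. Put $D=\dim X^t \leqs 4r^2t$. The group $X^t$ is generated by root subgroups, so some product of at most $D$ of them is dense.

Each coefficient of the restricted weight $\lambda_i$ is less than $\dim L(\lambda_i) \leqs n$, and the Coxeter number is at most $4r$. Therefore the matrix entries of a root element $x_{\alpha}(z)$ are polynomials in $z$ of degree at most $4rn$. Now \eqref{e:param} gives
\[
w(M_1) \leqs D\log(8rnD)=O(n^{4/5}(\log n)^2)=O(n).
\]

\medskip

\noindent \emph{Case 2. $r>n^{2/5}$}

\medskip

Here $X$ is classical. Let $W$ be its natural module and put $d=\dim W$. We have $\dim L(\lambda_i) \leqs n<r^{5/2}<r^3/8$. By \cite[Theorem 5.1]{Lub}, each $L(\lambda_i)$ is either $W$ or $W^*$, or it has dimension at least $d^2/3$ and is a subquotient of a tensor product of two such modules. Since $a<r^{5/2}$, either $t=1$, or $t=2$ and both factors have dimension $d$.

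Suppose $t=1$ and $a=d$. Then $T=\bar{L}$ for a natural classical subgroup $L$ of $\GL(V_1)$. Let $K$ be the kernel of $\bar{H} \to \PGL(V')$. By Lemma \ref{l:nat}(ii), $T$ is not a section of $\bar{H}/K$, so $K \ne 1$. As $K$ embeds in $H_1$ as a normal subgroup, it contains $T$. Since $L$ is perfect, (III) holds.

Otherwise $d^2 \leqs 3n$. If $t=2$, take $M_1=\GL_d(k) \otimes \GL_d(k)$. If $t=1$, let $M_1$ be the group induced on $V_1$ by the stabiliser in $\GL(W)$ of the two subspaces that define the subquotient. In each case $T \leqs \bar{M}_1$, and \eqref{e:param} with $e=2$ gives $w(M_1)=O(d^2)=O(n)$.

\medskip

To summarise, either (III) holds, or $r=O(\sqrt{n})$ and $T \leqs \bar{M}_1$ with $w(M_1)=O(n)$. In the latter situation, $(*)$ and \eqref{e:index} give $\kappa(H)=O(n)$. The space ${\rm Lie}(M_1) \otimes 1$ is non-scalar, has dimension $O(n)$, and is normalised by the preimage of $T$. By \eqref{e:index}, the sum of its $H$-conjugates has dimension $O(n^{3/2}\log n)$. Thus (II) holds.
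\end{proof}

Theorem \ref{t:prim} is now established.

\section{Proof of Theorem \ref{t:main}: large rank}\label{s:large}

Let $G$ be a natural classical subgroup of $\GL(V)$, defined over $\mathbb{F}_q$ with $q=p^f$, and assume that $n$ is large. Since $G$ is quasisimple, its centre lies in its Frattini subgroup and $m(G)=m(\bar{G})$. We will prove the following.

\begin{thm}\label{t:large}
Every generating set $\mathcal{X}$ of $G$ contains a generating subset of size at most $\omega(f)+O(n)$.
\end{thm}

The first step is a statement about matrix algebras. The sharp bound $2n-1$ is due to Blumenthal and First \cite{BF}, following work of Laffey. We include a short proof of a weaker bound, which is all we need.

\begin{prop}\label{p:irr}
There is a subset $Y_1 \subseteq \mathcal{X}$ such that $|Y_1| \leqs 4n$ and $\la Y_1\ra$ is irreducible.
\end{prop}

\begin{proof}
For a unital subalgebra $A$ of $E$, let $c(A)$ be the composition length of $V$, let $h(A)$ be its Loewy length, and let $s(A)$ be the number of isomorphism types of composition factors. Put $\Phi(A)=4c(A)-h(A)-s(A)$, so that $0<\Phi(A)<4n$. It suffices to show that if $c(A)>1$, then we can decrease $\Phi$ by adjoining one element of $\mathcal{X}$.

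Write $h=h(A)$ and let $U$ be a simple submodule of $J(A)^{h-1}V$. Choose $x \in \mathcal{X}$ that does not preserve $U$, and let $A'$ be the algebra generated by $A$ and $x$. Put $d=c(A)-c(A')$.

Each layer of the radical series for $A'$ is a direct sum of simple $A'$-modules. Restricting these to $A$ gives $h(A) \leqs h(A')+d$. The $A'$-composition factors that are not simple for $A$ have total $A$-length at most $2d$, so $s(A) \leqs s(A')+2d$. Therefore $\Phi(A') < \Phi(A)$, unless $d=0$, $h(A')=h$ and $s(A')=s(A)$.

Suppose these three equalities hold. Then the $A'$-composition factors remain simple for $A$, and non-isomorphic ones remain non-isomorphic. In particular $J(A) \subseteq J(A')$, so $U$ lies in the semisimple $A'$-module $J(A')^{h-1}V$. By Schur's lemma, every $A$-submodule of this module is an $A'$-submodule. This contradicts the choice of $x$.
\end{proof}

\begin{prop}\label{p:imprim}
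There is a subset $Y_2 \subseteq \mathcal{X}$ such that $|Y_2|=O(n)$ and $\la Y_1,Y_2\ra$ is primitive.
\end{prop}

\begin{proof}
The projections associated with a system of imprimitivity span a non-scalar commutative subalgebra of dimension at most $n$. So $G$ is primitive by Lemma \ref{l:nat}(iii). Let $Y_2 \subseteq \mathcal{X}$ be minimal such that $\la Y_1,Y_2\ra$ is primitive; we may assume it is nonempty. For each $y \in Y_2$, there is a subalgebra $D_y$ of the above kind that is normalised by $Y_1$ and by $Y_2\setminus\{y\}$, but not by $y$.

Choose $y_1$ so that $t=\dim D_{y_1}$ is maximal. Given $y_1,\ldots,y_i$, let $B_i$ be the algebra generated by $D_{y_1},\ldots,D_{y_i}$. Stop if $\dim B_i \geqs n$ or if $B_i$ contains every $D_y$. Otherwise choose $y_{i+1}$ with $D_{y_{i+1}} \not\subseteq B_i$. Suppose we stop at $B_j$. Each $B_i$ is normalised by $\la Y_1\ra$, so Lemma \ref{l:alg} gives $\dim B_i \geqs 2^{i-1}t$. Thus $j \leqs 2+\log(n/t)$ and $tj \leqs 3n$.

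Let $M$ be the intersection of the normalisers in $\GL(V)$ of $D_{y_1},\ldots,D_{y_j}$, and let $M_0=C_E(B_j)^{\times}$. Then $M/M_0$ embeds in $(S_t)^j$, so $l(M/M_0) \leqs 9n/2$. Let $z_1,\ldots,z_s$ be the other elements of $Y_2$. They lie in $M$, and they show that the chain
\[
M>N_M(D_{z_1})>\cdots>N_M(D_{z_1},\ldots,D_{z_s})
\]
is strict. If $B_j$ contains every $D_y$, then each term contains $M_0$, so $s \leqs 9n/2$. If $\dim B_j \geqs n$, then $\dim C_E(B_j) \leqs n$ by Lemma \ref{l:alg}. In this case $w(M_0) \leqs 4n$, and Lemma \ref{l:kappa} yields $s \leqs 8n+9n/2$.
\end{proof}

\begin{prop}\label{p:reach}
There is a subset $Y_3 \subseteq \mathcal{X}$ such that $|Y_3|=O(n)$ and $\la Y_3\ra$ contains a natural classical subgroup of $\GL(V)$.
\end{prop}

\begin{proof}
Starting from $H_0=\la Y_1,Y_2\ra$, we construct primitive groups $H_{i+1}=\la H_i,x_i\ra$ with $x_i \in \mathcal{X}$. Assign to $H_i$ one of the types in Theorem \ref{t:prim} that it satisfies, and proceed as follows.
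\begin{itemize}
\item For type (I), choose $x_i$ whose image lies outside $\bar{H}_i$.
\item For type (II), let $U_i$ be the given subspace and choose $x_i$ not normalising $U_i$.
\item For type (III) with $b>1$, let $U_i=1 \otimes \End(V')$ and choose $x_i$ not normalising $U_i$.
\item For type (III) with $b=1$, stop.
\end{itemize}
These choices are possible by parts (i) and (iii) of Lemma \ref{l:nat}. The groups $\bar{H}_i$ increase strictly, so the process terminates. It remains to count the steps.

If $H_j$ is the last group of type (I), then $j \leqs l(\bar{H}_j)=O(n)$. Set $j=-1$ if there is no such group. Next suppose that some later group has type (II), and let $H_{j'}$ be the last one. For $j<i<j'$, the space $U_i$ is normalised by $H_i$ and not by $H_{i+1}$. So $U_{j'-1},U_{j'-2},\ldots,U_{j+1}$ define a strict chain of normalisers in $H_{j'}$, and $j'-j-1 \leqs \kappa(H_{j'})=O(n)$.

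All subsequent groups have type (III). Let $H_i$ and $H_{i+1}$ be two of them, let $L \otimes 1$ be the given normal subgroup of $H_i$, and let $B \cong M_{b'}(k)$ be the algebra $1 \otimes \End(V')$ associated with $H_{i+1}$. Then $L$ acts on $B$ through $\PGL_{b'}(k)$, and this action is trivial by Lemma \ref{l:nat}(ii). Hence $B \subseteq C_E(L \otimes 1)=U_i$. The inclusion is strict because $x_i$ normalises $B$. So $b$ decreases at each of these steps, and there are at most $\sqrt{n}$ of them.
\end{proof}

In the next statement, $V_F$ is the natural module for $G$. For each maximal subfield $F_0$ of $F$, we fix a generator $\sigma$ of ${\rm Gal}(F/F_0)$.

\begin{prop}\label{p:over}
Let $M$ be a maximal subgroup of $G$ of type {\rm (III)} with $b=1$. Then $M$ is the stabiliser in $G$, up to scalars, of one of the following structures on $V_F$:
\begin{itemize}
\item[{\rm (a)}] a $\sigma$-semilinear bijection, for one of the above automorphisms $\sigma$;
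\item[{\rm (b)}] a nondegenerate bilinear or hermitian form;
\item[{\rm (c)}] a quadratic form polarising to the form of $G$, where $p=2$ and $G$ is symplectic.
\end{itemize}
Moreover, a natural classical subgroup $L$ of $\GL(V)$ contained in $G$ lies in at most $\omega(f)+4$ maximal subgroups of $G$.
\end{prop}

\begin{proof}
Let $K$ be a perfect absolutely irreducible subgroup of $G$. If $K$ preserves one of these structures up to scalars, then it preserves it exactly. By Schur's lemma, and up to scalars, $K$ preserves at most one map in (a) for each $\sigma$, at most one bilinear form and at most one hermitian form. It also preserves at most one form in (c), because two such forms differ by the square of an invariant linear form. The total is at most $\omega(2f)+3 \leqs \omega(f)+4$.

Now let $K$ be the normal natural classical subgroup of $M$. If its traces lie in a maximal subfield $F_0$, then $K$ can be written over $F_0$, so it commutes with a map as in (a). Otherwise $V_F$ is the natural module for $K$, and since $K<G$, it preserves a form as in (b) or (c) that $G$ does not. In either case, uniqueness shows that $M$ preserves the structure up to scalars, whereas $G$ does not. The first claim follows by maximality.

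Finally, suppose $M$ is any maximal subgroup containing $L$. By Lemma \ref{l:nat}(iii), $M$ is primitive, and it has neither type (II) nor type (III) with $b>1$. By Lemma \ref{l:nat}(i), it does not have type (I). So $M$ is the stabiliser of one of the above structures, and the first paragraph with $K=L$ gives the bound.
\end{proof}

By Propositions \ref{p:reach} and \ref{p:over}, the group $\la Y_3\ra$ lies in at most $\omega(f)+4$ maximal subgroups of $G$. For each of them, adjoin to $Y_3$ an element of $\mathcal{X}$ outside it. The resulting set generates $G$, which proves Theorem \ref{t:large}.

\section{Proof of Theorem \ref{t:main}: bounded rank}\label{s:bounded}

Only finitely many root systems remain, so it suffices to prove the following.

\begin{thm}\label{t:bounded}
For each $r$ there is a constant $c(r)$ such that $m(G) \leqs \omega(f)+c(r)$ for every simple group $G$ of Lie type of rank $r$ over $\mathbb{F}_{p^f}$.
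\end{thm}

\begin{proof}
Write $G=(X_{\sigma})'$, where $X$ is a simple algebraic group of adjoint type over $k$ and $\sigma$ is a Steinberg endomorphism. We may assume that $|G|$ is large in terms of $r$. We use two known results.

The first is due to Larsen and Pink \cite[Theorems 0.5 and 0.6, and Section 3]{LP}. There is an $X$-module $W$, of dimension bounded in terms of $r$, with the following properties. Call a finite subgroup $H$ of $X$ \emph{general} if every $H$-invariant subspace of $W$ is $X$-invariant. Then every general subgroup satisfies $(X_{\tau})' \leqs H \leqs X_{\tau}$ for some Steinberg endomorphism $\tau$. Conversely, $(X_{\tau})'$ is general if its order is large in terms of $r$.

The second is \cite[Lemma 2.5.7]{GLS}: if $X_{\tau}$ is not one of finitely many small groups, then every Steinberg endomorphism centralising $(X_{\tau})'$ is a power of $\tau$.

Let $\mathcal{X}$ generate $G$. At most $(\dim W)^2$ elements of $\mathcal{X}$ are needed to generate the same subalgebra of $\End(W)$ as $G$. They generate a general subgroup $H$. After adjoining a bounded number of further elements, we may assume that $|H|$ exceeds the orders of the small groups just mentioned. Write $(X_{\tau})' \leqs H \leqs X_{\tau}$. Then $\sigma=\tau^e$ for some $e \geqs 1$, and comparing field sizes shows that $e$ divides $2f$.

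Let $M$ be a maximal subgroup of $G$ containing $H$. Then $M$ is general, so $(X_{\rho})' \leqs M \leqs X_{\rho}$ for some $\rho$. By the second result, $\rho$ is a power of $\tau$ and $\sigma$ is a power of $\rho$. Also $\rho \ne \sigma$, since $M<G$. Hence $M$ centralises $\tau^{e/\ell}$ for some prime $\ell$ dividing $e$. As $G$ does not, we get $M=C_G(\tau^{e/\ell})$. So $H$ has at most $\omega(e) \leqs \omega(f)+1$ maximal overgroups, and we conclude as in Section \ref{s:large}.
\end{proof}

Theorems \ref{t:large} and \ref{t:bounded} together give Theorem \ref{t:main}.

\section{Proofs of Theorems \ref{t:sylow} and \ref{t:base}}\label{s:app}

We begin with an elementary lemma.

\begin{lem}\label{l:sch}
Let $G=\la\mathcal{X}\ra$ be finite, let $H$ and $K$ be subgroups with $G=KH$, and let $\pi:K \to S$ be a surjective homomorphism. Then there is a subset $Y \subseteq \mathcal{X}$ such that $|Y| \leqs m(S)$ and $\pi(K \cap \la H,Y\ra)=S$.
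\end{lem}

\begin{proof}
Choose a transversal for $K$ in $G$ consisting of elements of $H$. Each of the corresponding Schreier generators for $K$ lies in $\la H,x\ra$ for some $x \in \mathcal{X}$. Their images generate $S$, and at most $m(S)$ of these images are needed.
\end{proof}

In particular, $m(G) \leqs m(G/N)+m(N)$ for every normal subgroup $N$. The outer automorphism group of a simple group of Lie type has a normal series whose factors are a group of order $O(r)$, a cyclic group of order dividing $6f$, and a group of order at most $6$. So Remark \ref{r:main}(b) follows from Theorem \ref{t:main}.

\begin{proof}[Proof of Theorem \ref{t:sylow}]
As in \cite{LMS}, we compare the contributions of each chief factor to $m$ and to $\delta$. Let $N$ be a minimal normal subgroup of $G$. For a prime $\ell$ and a Sylow $\ell$-subgroup $P$, put
\[
\Delta_{\ell}=d(P)-d(PN/N)=d\big((P \cap N)\Phi(P)/\Phi(P)\big),
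\]
so that $\Delta=\sum_{\ell}\Delta_{\ell}=\delta(G)-\delta(G/N)$. By induction, it suffices to prove that $m(G) \leqs m(G/N)+O(\Delta)$. Let $\mathcal{X}$ generate $G$, and let $H$ be generated by at most $m(G/N)$ elements of $\mathcal{X}$, with $G=HN$. We must reach $G$ by adjoining $O(\Delta)$ further elements, and we may assume that $H \ne G$.

If $N$ is an abelian $\ell$-group, then $H$ is a maximal subgroup and a complement to $N$. One further element suffices, and $\Delta_{\ell} \geqs 1$ because $N$ is complemented in $P$.

Now assume $N=S_1 \times \cdots \times S_t$, with each $S_i$ isomorphic to a nonabelian simple group $S$. Apply Lemma \ref{l:sch} to $K=S_1 \times C_G(S_1)$. After adjoining at most $m(S)$ elements, we may assume that $H$ induces every inner automorphism of $S_1$. The projection of $H \cap N$ to $S_1$ is then normal, so $H \cap N$ is trivial or subdirect. After adjoining at most one more element, it is subdirect.

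By Scott's lemma, $H \cap N$ is now a product of full diagonal subgroups, corresponding to a $G$-invariant partition of the $t$ factors. Adjoining an element outside $H$ strictly refines this partition. Therefore
\[
m(G) \leqs m(G/N)+m(S)+1+j,
\]
where $j$ is the maximal length of a chain of $G$-invariant partitions. It remains to show that $j$ and $m(S)$ are $O(\Delta)$.

Let $\ell$ divide $|S|$. By Tate's theorem \cite[IV.4.7]{Hup}, a normal subgroup is $\ell$-nilpotent if it meets a Sylow $\ell$-subgroup inside the Frattini subgroup of the latter. Apply this to $PN$, factoring out the products of the $S_i$ over the $P$-orbits one at a time. We find that $\Delta_{\ell}$ is at least the number of $P$-orbits on the factors. In particular, $\Delta \geqs \omega(|S|)$.

Take a chain of partitions of length $j$, and suppose that each part splits into $u_i \geqs 2$ parts at the $i$th step. We can choose a prime $\ell$ dividing $|S|$ so that at least $j/2$ of the $u_i$ are not powers of $\ell$. At each such step, the number of $P$-orbits on the parts at least doubles. Hence $\Delta_{\ell} \geqs 2^{j/2}$ and $j=O(\Delta)$.

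If $S$ is of Lie type, then Zsigmondy's theorem and the order formula give $r+\omega(f)=O(\omega(|S|))$. So $m(S)=O(\Delta)$ by Theorem \ref{t:main}. The same conclusion is trivial if $|S|$ is bounded.

Finally, let $S=A_d$ with $d$ large, so that $m(S) \leqs 3d/2$. Let $\ell$ be a prime with $\sqrt{d}<\ell \leqs d$. Then $P_1=P \cap S_1$ is elementary abelian of rank $\lfloor d/\ell\rfloor$, and it is a Sylow $\ell$-subgroup of ${\rm Aut}(S_1)$. Conjugation therefore gives a homomorphism $N_P(S_1) \to P_1$. Its transfer $P \to P_1$ is the identity on $P_1$, because the other conjugates of $S_1$ centralise $S_1$. Thus $\Delta_{\ell} \geqs \lfloor d/\ell\rfloor$, and Mertens' theorem gives
\[
\Delta \geqs \frac{d}{2}\sum_{\sqrt{d}<\ell \leqs d}\frac{1}{\ell} \geqs \frac{d}{4}.
\]
So $m(S)=O(\Delta)$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:base}]
For bounded rank, the result follows from the bound $174r^8$ in \cite{GL}. So we may work with a natural classical subgroup $G$ of $\GL(V)$, where $n$ is large, and a maximal subgroup $M$. If $M$ has type (I), then every irredundant base has length at most $1+l(\bar{M})=O(n)$.

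In the other cases, we claim that each intersection $M \cap M^g$ has the form $N_M(U)$ for a subspace $U$ of $E$. The result then follows, since an irredundant base has length at most $1+\kappa(\GL(V)) \leqs 1+8n^2$.

If $M$ is reducible on $V$, imprimitive, of type (II), or of type (III) with $b>1$, then it normalises a subspace $U_0$ of $E$ that $G$ does not. (For an invariant subspace $W$ of $V$, take $U_0={\rm Hom}(V,W)$.) So $M=N_G(U_0)$ and we can take $U=U_0^g$.

Otherwise Proposition \ref{p:over} applies. In its cases (a) and (b), the structures stabilised by $M$ and $M^g$ differ by a linear map $y$, and we take $U=ky$. In case (c), the two quadratic forms differ by the square of a linear form $(\,\cdot\,,v)$, and $M \cap M^g$ is the stabiliser of $v$ in $M$. Here we take $U=ky$, where $y$ is the map $u \mapsto u+(u,v)v$.
\end{proof}

\end{document}
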